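\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title[Exceptional surgeries on 2-bridge knots]{A short proof of the classification of exceptional Dehn surgeries on 2-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove the theorem of Brittenham and Wu which lists the exceptional surgeries on hyperbolic 2-bridge knots. Instead of constructing essential laminations, we read off the Seifert fibered surgeries from one relator in a free group of rank two.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a hyperbolic knot in $S^3$, with exterior $E(K)$, and let $K(\gamma)$ be the result of Dehn surgery along a slope $\gamma\ne\infty$. The slope is \emph{exceptional} if $K(\gamma)$ is reducible, is toroidal, or is a \emph{small Seifert fibered space}, that is, fibers over $S^2$ with at most three exceptional fibers. Brittenham and Wu \cite{BW} found all exceptional slopes of 2-bridge knots. The aim here is to give a simpler proof of their theorem.

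Write $[b_1,\dots,b_k]=1/(b_1-1/(b_2-\cdots-1/b_k))$, and let $K_{p/q}$ be the 2-bridge knot of the fraction $p/q$, with $q$ odd. The knots $K_{[2n,\pm2]}$ are the \emph{twist knots}. Our conventions are those of \cite{BW,HT}, in which $K_{1/3}$ is the right-handed trefoil.

\begin{theorem}[Brittenham--Wu]\label{main}
The exceptional slopes of a hyperbolic 2-bridge knot $K$ are as follows.
\begin{enumerate}
\item There are none unless $K=K_{[b_1,b_2]}$ for some $b_1,b_2$.
\item For $K=K_{[b_1,b_2]}$ with $|b_1|,|b_2|>2$ there is exactly one, and it is toroidal. It is $0$ if $b_1,b_2$ are even, and $2b_2$ if $b_1$ is odd and $b_2$ is even.
\item For $K=K_{[2n,\pm2]}$ with $|n|>1$ they are the toroidal slopes $0,\mp4$ and the small Seifert fibered slopes $\mp1,\mp2,\mp3$.
\item For the figure eight knot $K_{[2,-2]}$ they are the toroidal slopes $0,\pm4$ and the small Seifert fibered slopes $\pm1,\pm2,\pm3$.
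\end{enumerate}
\end{theorem}

As in \cite{BW}, the reducible and toroidal surgeries come from the work of Hatcher and Thurston \cite{HT}. The difficulty lies in the Seifert fibered ones. In \cite{BW} these are excluded by three separate constructions of essential branched surfaces, based on work of Delman and Roberts, and the ones that do occur are found by Kirby calculus. We treat all knots and all slopes by one computation. If $K(\gamma)$ is a small Seifert fibered space, then the axis of one of the two strong inversions of $K$ consists of fibers, so its image in the quotient is a Seifert link $L$. The group of $L$ has two generators and one explicit relator. When $L$ is a Seifert link, this relator must be positive in one generator or be a commutator. Inspection of the word then shows that $K$ is a twist knot and leaves three slopes, and the same word shows that these three occur. The outside results we use, apart from \cite{HT}, are standard theorems which say nothing about surgery on 2-bridge knots; each is stated where it is needed. One of them is the orbifold theorem, which \cite{BW} chose to avoid. It enters only when $\pi_1K(\gamma)$ is finite.

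The passage to the branch set is due to Montesinos \cite{Mon}, and the quotient graph of Section 4 is the one studied by Sakuma \cite{Sa}. Section 3 is a special case of the work of Miyazaki and Motegi \cite{MM} on periodic knots; we include proofs. Ichihara and Jong \cite{IJ} and Meier \cite{Mei} have used such reductions for pretzel knots, testing the branch set with link invariants. Our test by the relator is close in spirit to the coherence criterion of Greene, Lewallen and Vafaee \cite{GLV}, and to the computation of the tunnel slopes of torus knots by Cho and McCullough \cite{CM}, though it uses neither.

\section{Reducible or toroidal surgeries}

An \emph{expansion} of $p/q$ is a congruence $p/q\equiv[b_1,\dots,b_k]\pmod 1$ with all $|b_i|\ge2$. Exactly one expansion has all its entries even. The following collects Theorems 1 and 2 and Proposition 2 of \cite{HT}.

\begin{theorem}[Hatcher--Thurston]\label{HT}
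Let $K=K_{p/q}$ be hyperbolic.
\begin{enumerate}
\item Every $K(\gamma)$ is irreducible.
\item Each expansion gives a spanning surface of $K$, a plumbing of $k$ bands, which is orientable exactly when all $b_i$ are even. Its slope is $2(\nu-\nu_0)$, where $\nu$ is the sum of the signs of the $b_i$, and $\nu_0$ is the same sum for the even expansion.
\item An essential surface in $E(K)$ with $n>0$ boundary components has the slope of some expansion, and Euler characteristic $n(1-k)$, where $k$ is the length of that expansion.
\end{enumerate}
\end{theorem}

Call the slope of an expansion $[b_1,b_2]$ of length two a \emph{short slope}. Since $q$ is odd, one of the two entries is even. If both are, the slope is $0$. If $b_1$ is odd and $b_2>0$, the even expansion is $[b_1-1,-2,\dots,-2]$, of length $b_2$, so the slope is $2b_2$. Negating the entries reflects the knot and the surface, and reversing their order changes neither. Thus whenever one entry is odd, the slope is twice the even entry.

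\begin{lemma}\label{tor}
Let $K=K_{p/q}$ be hyperbolic. If $K(\gamma)$ is toroidal, then $\gamma$ is short. If $\gamma$ is short, then either $K(\gamma)$ is toroidal, or it is a small Seifert fibered space and $|\gamma|\ge4$.
\end{lemma}

\begin{proof}
An incompressible torus in $K(\gamma)$ yields an essential punctured torus in $E(K)$ of slope $\gamma$. Then $-n=n(1-k)$ in Theorem \ref{HT}(3), so $k=2$.

Conversely, a plumbing of two bands caps off in $K(\gamma)$ to a nonseparating torus, or to a Klein bottle with $|\gamma|\ge4$. As $K(\gamma)$ is irreducible, a nonseparating torus is incompressible. The torus around the Klein bottle is incompressible unless $K(\gamma)$ is a Dehn filling of the twisted $I$-bundle, and an irreducible filling of that bundle is a small Seifert fibered space.
\end{proof}

\begin{lemma}\label{short}
In each of the four cases of Theorem \ref{main}, the short slopes are the slopes listed there as toroidal.
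\end{lemma}

\begin{proof}
Case (1) is clear. For the others, note that an expansion $[c_1,c_2]$ of a hyperbolic knot has absolute value at most $3/5$, since $[2,2]$ and $[-2,-2]$ give trefoils. In cases (2) and (3) the given fraction $[b_1,b_2]$ has absolute value at most $3/8$. As $3/5+3/8<1$, any expansion $[c_1,c_2]$ is equal to it, that is,
\[ c_1-1/c_2=b_1-1/b_2 .\]
In case (2) this forces $c_i=b_i$. In case (3) the solutions are $[2n,\pm2]$ and $[2n\mp1,\mp2]$, with slopes $0$ and $\mp4$. In case (4) the value of $[c_1,c_2]$ is $2/5$ or $-3/5$. This gives $[2,-2]$, $[3,2]$ and $[-2,-3]$, with slopes $0$, $4$ and $-4$.
\end{proof}

\section{Symmetries of Seifert fibered surgeries}

Let $\Sigma$ be the quotient of $\mathbb R^2$ by the group generated by the half-turns about the points of $\Z^2$, and regard $S^3$ as the union of two cones $B_+,B_-$ over the sphere $\Sigma$. The lines of slope $p/q$ through lattice points project to two arcs in $\Sigma$, the \emph{underpasses}. The vertical lines through lattice points give two more arcs, whose interiors we push radially into $B_+$ to form the \emph{overpasses}. The union of the four arcs is $K=K_{p/q}$.

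Integer translations induce an action of $\G=\Z^2/2\Z^2$ on $(S^3,K)$. Each nontrivial element is a half-turn about the suspension of two points of $\Sigma$. Translation by $(0,1)$ reverses each overpass, and translation by $(q,p)$ reverses each underpass. These two are strong inversions of $K$. The third involution $f$ preserves the orientation of $K$, and its axis $A$ misses $K$. The action on $E(K)$ extends linearly over the filling solid torus of $K(\gamma)$.

We will use the quotient of $S^3$ by the translation $(1,0)$. Doubling the first coordinate identifies it with the same model $B_+\cup B_-$. The overpasses become a single arc $\kappa$ above the edge $\{0\}\times[0,1]$, and the upper half of the axis becomes an arc $\sigma\subset B_+$ parallel to the edge $\{1\}\times[0,1]$.

For the rest of this section $K$ is hyperbolic, $\gamma=r/d$ in lowest terms with $d\ge1$, and $M=K(\gamma)$ is a small Seifert fibered space.

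\begin{lemma}\label{inv}
$M$ has a $\G$-invariant Seifert fibration whose fibers can be oriented coherently.
\end{lemma}

\begin{proof}
Suppose $\pi_1M$ is infinite. Since $M$ is irreducible, the base orbifold has an infinite triangle group, so the fiber generates the center of $\pi_1M$. By Meeks and Scott \cite[Theorem 2.2]{MS}, a finite group which acts on such a manifold and preserves the fiber subgroup preserves a Seifert fibration homotopic to the given one. Its fiber is central, so it can be oriented coherently.

Suppose $\pi_1M$ is finite. The lifts of the elements of $\G$ to the universal cover $S^3$ form a finite group $\widetilde\G$, which preserves orientation and does not act freely. By the orbifold theorem \cite{BLP}, such a group is conjugate into $SO(4)=(S^3\times S^3)/\pm1$. The subgroup $\pi_1M$ acts freely, so one of its two projections to $SO(3)$ is cyclic \cite[\S4]{Sc}. This cyclic group is normal in the projection of $\widetilde\G$, and the quotient is a quotient of $\G$. Hence some line in $\mathbb R^3$ is fixed pointwise by $\pi_1M$ and preserved by $\widetilde\G$. The corresponding circle subgroup of $S^3$ is centralized by $\pi_1M$ and normalized by $\widetilde\G$, and its orbits give the fibration.
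\end{proof}

If an involution in $\G$ preserves the orientation of the fibers, then it is the identity on every fiber on which it has a fixed point. Its fixed set is then a union of fibers, and the fibration descends to the quotient.

\begin{lemma}\label{period}
The involution $f$ reverses the orientation of the fibers.
\end{lemma}

\begin{proof}
Suppose not. If $r$ is even, $f$ fixes the core of the filling solid torus. The core is then a fiber and $E(K)$ is Seifert fibered, which is false. So $r$ is odd, and $f$ acts freely on the filling solid torus.

Since $p$ matters only modulo $q$, we may take $p$ odd, so that $f$ is the translation $(1,0)$. The image $\bar K\cup\bar A$ of $K\cup A$ is then the 2-bridge link of $p/2q$. It is not a torus link, for otherwise $K$ would be a torus knot. Hence its exterior $X$ is hyperbolic \cite{Men}.

The manifold $M/f$ is obtained by $r/2d$ surgery on the unknot $\bar K$, so it is a lens space or $S^3$, and $\bar A$ is a fiber in it. The exterior of $\bar A$ in $M/f$ therefore fibers over a disk with at most two exceptional fibers, and so has infinitely many fillings with cyclic fundamental group. By the hyperbolic Dehn surgery theorem \cite{Th}, we may choose one of these slopes on $\bar A$ so that the corresponding filling $X'$ of $X$ is hyperbolic. Now the slopes $r/2d$ and $\infty$ on $\bar K$ both give fillings of $X'$ with cyclic fundamental group, the second because $\bar A$ is unknotted. By the cyclic surgery theorem \cite{CGLS} two such slopes have distance at most one. But their distance is $2d$.
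\end{proof}

The product of the two strong inversions is $f$, so one of them preserves the orientation of the fibers. Call a link a \emph{Seifert link} if it is a union of fibers of a Seifert fibration of $S^3$.

\begin{corollary}\label{seif}
For one of the two strong inversions $h\in\G$, the branch set of $M\to M/h=S^3$ is a Seifert link. \qed
\end{corollary}

\section{Montesinos' construction, and the group of the branch set}

In this section $q\ge3$ is odd, and $K$ need not be hyperbolic. Let $h\in\G$ be a strong inversion. Turning the bridge position upside down exchanges the two strong inversions, so we may assume that $h$ reverses the underpasses. After changing the numerator modulo $q$, and passing to the mirror image if necessary, we may write
\[ K=K_{2p/q},\qquad p \text{ odd},\quad 0<p<q .\]
Then $h$ is the translation $(1,0)$. In the quotient, $K$ becomes an arc $\bar K=\delta_1\cup\kappa\cup\delta_2$, where $\delta_1\subset\Sigma$ is the image of the segment from $(0,0)$ to $(q,p)$, and $\delta_2$ is the image of the segment from $(0,1)$ to $(-q,1-p)$. The axis becomes $\sigma\cup\tau$, where $\tau\subset B_-$ is the cone on the two ends of $\bar K$.

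Removing a neighborhood of $\delta_1\cup\tau\cup\delta_2$ from $B_-$ leaves a collar on an annulus in $\Sigma$. So the exterior $V$ of the circle $\bar K\cup\tau$ is just the exterior of $\kappa$ in $B_+$ with a collar attached. Thus \emph{$V$ is a solid torus in which $\sigma$ is a trivial arc}, and $F=\pi_1(V-\sigma)$ is free on the meridians $x$ of $\kappa$ and $y$ of $\sigma$.

The word of a loop lying just above $\Sigma$ is read in the plane, from its crossings with the vertical lines through lattice points. Crossing the line of abscissa $j$ from left to right, at height $z$, contributes $x^{\eps}$ if $j$ is even and $y^{\eps}$ if $j$ is odd, where $\eps=(-1)^{\lfloor z\rfloor}$. We take the base point in the square $(0,1)^2$, next to $\kappa$. Put
\[ \eps_j=(-1)^{\lfloor jp/q\rfloor},\qquad W=y^{\eps_1}x^{\eps_2}\cdots y^{\eps_{q-2}}x^{\eps_{q-1}} ,\]
and let $\overline W$ be obtained from $W$ by negating every exponent. Note that $\eps_1=1$, and that $\eps_{q-j}=\eps_j$ because $p$ is odd. Define
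\[ s=W\,y\,W^{-1},\qquad t=x^{-1}\,\overline W\,y\,\overline W{}^{-1}x .\]

Let $B$ be a regular neighborhood of $\bar K$, and let $S$ be the four-punctured sphere $\partial B-(\sigma\cup\tau)$. Slopes on $\partial E(K)$ correspond to essential simple closed curves on $S$; let $R$ be the curve of $\gamma$. By \cite{Mon}, $K(\gamma)/h$ is obtained by replacing $B$ with a ball $B'$ containing a rational tangle, whose two strings are separated by a disk bounded by $R$. The branch set $L$ consists of these strings and the parts of $\sigma$ and $\tau$ outside $B$. It has one or two components, and its group is
\[ \Gamma=\pi_1(S^3-L)=\langle x,y\mid R\rangle .\]

\begin{lemma}\label{word}
\begin{enumerate}
\item If $\gamma=r/d$, then $R$ is conjugate to a product $\prod_{i=1}^d s^{\pm1}x^{k_i}t^{\pm1}x^{l_i}$ in which the exponents of $s$ add up to $0$ or $\pm1$.
\item Up to conjugation and inversion, the curves of the integral slopes are
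\[ R_{2k}=s\,x^k\,t^{-1}x^{-k},\qquad R_{2k+1}=s\,x^k\,t\,x^{-k-1}\qquad(k\in\Z).\]
\end{enumerate}
\end{lemma}

\begin{proof}
The meridian $x$ of $\bar K$ cuts $S$ into two pairs of pants, each with one $\sigma$-puncture and one $\tau$-puncture. A path along $\delta_1$ crosses the line of abscissa $j$ at height $jp/q$, so it reads $W$. A path along $\delta_2$ first passes under $\kappa$, and then crosses the line of abscissa $-j$ from right to left at height $1-jp/q$, so it reads $x^{-1}\overline W$. Therefore $s$ and $t$ are simple loops on $S$ around the two $\sigma$-punctures, and the two pairs of pants have bases $\{s,x\}$ and $\{t,x\}$.

The $\tau$-punctures are encircled by the loops in $\Sigma$ around $\delta_1$ and $\delta_2$. Small counterclockwise loops about $(0,0)$ and $(q,p)$ read $x^{-1}$ and $y$, and those about $(0,1)$ and $(-q,1-p)$ read $x$ and $y^{-1}$. So the $\tau$-punctures are represented by $sx^{-1}$ and $t^{-1}x$. Coherently oriented, the four punctures have the classes
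\[ s,\quad x-s,\quad -t,\quad t-x \]
in $H_1(S)$. Up to sign, the class of $R$ is the sum of two of them.

The curve $R$ meets each pair of pants in $d$ essential arcs, and visits the two alternately. Up to powers of $x$ at its ends, such an arc reads $s^{\pm1}$ or $t^{\pm1}$. With the previous paragraph this proves (1). If $d=1$, we may orient $R$ so that it reads $s\,x^kt^{\pm1}x^l$, and its class is $s-t$ or $s+t-x$. This gives the words in (2). Both classes occur, and Dehn twists along the meridian realize every $k$.
\end{proof}

\section{Morimoto's theorem, and the reduction to twist knots}

We keep the notation of Section 4. Two classical results are needed. The first is the theorem of Magnus that two elements of a free group with the same normal closure are conjugate up to inversion \cite[Proposition II.5.8]{LS}. For the second, recall that a \emph{$(1,1)$-splitting} of a knot is a genus one Heegaard splitting whose solid tori each meet the knot in a trivial arc. A torus knot has a standard one, obtained by pushing two complementary arcs off the torus to opposite sides.

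\begin{theorem}[Morimoto {\cite[Theorem 3]{Mor}}; see also {\cite[\S5]{Zu}}]\label{mor}
Every $(1,1)$-splitting of a nontrivial torus knot is isotopic to the standard one.
\end{theorem}

\begin{lemma}\label{free}
Let $C$ be a nontrivial cyclic group and $\langle y\rangle$ an infinite cyclic group. If $y$ and $w$ generate $\langle y\rangle*C$, then $w\in\langle y\rangle\,C\,\langle y\rangle$.
\end{lemma}

\begin{proof}
Multiply $w$ on both sides by powers of $y$ so that its normal form begins and ends in $C$. Suppose $w\notin C$. Writing $w$ as a conjugate of a cyclically reduced word, we see that every nontrivial power of $w$ has at least three syllables, and begins and ends in $C$. Nothing cancels in an alternating product of such powers and powers of $y$. So $\langle y,w\rangle$ meets $C$ trivially, a contradiction.
\end{proof}

\begin{lemma}\label{pos}
Suppose $L$ is a Seifert link. Then there is an integer $i$ such that, when $R$ is written as a cyclically reduced word in $u=y^ix$ and $y$, either
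\begin{enumerate}
\item[(A)] all the letters $y^{\pm1}$ have the same sign, or
\item[(B)] there are exactly two letters $y^{\pm1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the theorem of Magnus, it is enough to find some word of this kind which normally generates the kernel of $F\to\Gamma$.

\smallskip
CASE 1. \emph{$L$ is a knot.}

If $L$ is trivial, then $x=y^{-i}$ in $\Gamma$ for some $i$, and the word $u$ will do. Otherwise $L$ is a nontrivial torus knot. The complement of $V$ is the solid torus $V'=B'\cup N(\tau)$. Since $L$ is connected, each string of the tangle joins an end of $\sigma$ to an end of $\tau$. Cutting $V'$ along the disk bounded by $R$ therefore gives a ball in which $L\cap V'$ is an unknotted arc. So $V\cup V'$ is a $(1,1)$-splitting of $L$.

By Theorem \ref{mor}, the two arcs of $L$ have bridge disks $D\subset V$ and $D'\subset V'$ whose traces on $\partial V$ together form an essential simple closed curve. Choose a meridian disk of $V'$ which misses $D'$, and whose boundary $R'$ crosses this curve always in the same direction. Then $R'$ normally generates the kernel. Cutting the exterior of $\sigma$ in $V$ along $D$ gives a solid torus, so $F$ has a basis $\{u,y\}$ in which the letters $y^{\pm1}$ of a loop record its crossings with $D$. In this basis $R'$ satisfies (A). By Lemma \ref{free} and abelianization, $u\in\langle y\rangle x^{\pm1}\langle y\rangle$. Inverting $u$, or conjugating it by a power of $y$, does not affect (A), so we may take $u=y^ix$.

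\smallskip
CASE 2. \emph{$L$ has two components.}

The exterior of $L$ fibers over an annulus. The quotient of $\Gamma$ by the fiber is $\langle g\rangle*C_1*\dots*C_k$, where $g$ is a boundary loop, $y$ maps to a power $g^\ell$, and the $C_j$ are the groups of the cone points. Killing $y$ makes $\Gamma$ cyclic. Hence either $k=0$, or $k=1$ and $\ell=\pm1$.

If $k=0$, then $\Gamma=\Z^2$, and the commutator of $x$ and $y$ satisfies (B). If $k=1$, then
\[ \Gamma=\langle y,c\mid y\,c^e\,y^{-1}c^{-e}\rangle ,\]
where $c$ is the exceptional fiber and $c^e$ is the regular fiber. By Lemma \ref{free}, applied to $\Gamma/\langle c^e\rangle$, some element of $\langle y\rangle x\langle y\rangle$ is a power of $c$. The exponent is $\pm1$, because $x$ and $y$ generate $H_1(\Gamma)=\Z^2$. After conjugating $c$ by a power of $y$, we have $c^{\pm1}=y^ix=u$. So $y\,u^ey^{-1}u^{-e}$ normally generates the kernel, and it satisfies (B).
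\end{proof}

\begin{corollary}\label{twist}
If $q\ge5$ and $L$ is a Seifert link, then $p=1$, the slope $\gamma$ is integral, and $u=yx$ in Lemma \ref{pos}.
\end{corollary}

\begin{proof}
The reduced words $s^{\pm1}$ begin with $y$ and end with $y^{-1}$, while $xt^{\pm1}x^{-1}$ begin with $y^{-1}$ and end with $y$. So the product in Lemma \ref{word}(1) is cyclically reduced once adjacent powers of $x$ are collected. Now substitute $x=y^{-i}u$. A power $y^k$, possibly trivial, between letters $x^\alpha$ and $x^\beta$ (where $\alpha,\beta=\pm1$) becomes $y^{k-i(\alpha+\beta)/2}$ between $u^\alpha$ and $u^\beta$. It is unchanged when $\alpha=-\beta$. Hence the new word is again cyclically reduced, and the middle letter $y^{\pm1}$ of each of the $2d$ factors $s^{\pm1},t^{\pm1}$ survives.

Let $j$ be odd, with $3\le j\le q-2$. In a factor $s^{\pm1}$, the letter $y^{\eps_j}$ of $W$ and its counterpart in $W^{-1}$ become $y^{e_j}$ and $y^{-e_j}$, where
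\[ e_j=\eps_j-i(\eps_{j-1}+\eps_{j+1})/2 .\]
Either of (A) and (B) forces $e_j=0$, and so $\eps_{j-1}=\eps_{j+1}$. Thus $\eps_2=\eps_4=\dots=\eps_{q-1}$. Since $\eps_{q-j}=\eps_j$, all the $\eps_j$ are equal to $\eps_1=1$. Now $e_3=0$ gives $i=1$. Also $\lfloor jp/q\rfloor$ grows in steps of at most one and is always even, so $p-1=\lfloor(q-1)p/q\rfloor=0$.

Finally, (B) gives $2d\le2$. Under (A) the $d$ factors $s^{\pm1}$ all have the same exponent, so $d=1$ by Lemma \ref{word}(1).
\end{proof}

\section{Twist knots, and the proof of Theorem \ref{main}}

Now let $K=K_{2/q}$ with $q=2m+1$, and put $u=yx$. Then $W=u^m$ and $\overline W=x\,u^{-m}x^{-1}$, so
\begin{equation}\label{st}
s=u^m\,y\,u^{-m},\qquad t=u^{-m-1}\,y\,u^{m+1},\qquad x=y^{-1}u .
\end{equation}
Up to conjugation, the words $R_0=st^{-1}$, $R_1=stx^{-1}$ and $R_{-1}=sx^{-1}t$ are therefore
\begin{equation}\label{three}
y\,u^{-2m-1}y^{-1}u^{2m+1},\qquad (y\,u^m)^3u^{-3m-1},\qquad (y\,u^{-m-1})^3u^{3m+2}.
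\end{equation}

\begin{lemma}\label{slope}
For $m\ge1$, the curve $R_j$ corresponds to the slope $2(-1)^m-j$.
\end{lemma}

\begin{proof}
The orbifold group of $E(K)/h$ is a quotient of $F$, and contains $\pi_1E(K)$ with index two. In it $x$ is a meridian of $K$, while $s$ and $t$ are half-turns of $\partial E(K)$, which invert $x$. So $R_j$ becomes the peripheral element $st\,x^{-j}$.

Modulo the commutator subgroup of $\pi_1E(K)$ we have $y^2=1$ and $yxy=x^{-1}$, hence $u^2=1$ and $uyu^{-1}=yx^2$. By \eqref{st}, $st=x^{2}$ if $m$ is even, and $st=x^{-2}$ if $m$ is odd. Thus the slope of $R_j$ is $\eta\,(2(-1)^m-j)$, where $\eta=\pm1$ is the intersection number of $x$ and $st$ on $\partial E(K)$. Here $x$ is a fixed meridian of an overpass, and $st$ is a longitude leaving that overpass through its end at $(0,0)$. Neither description involves $m$, so $\eta$ is independent of $m$.

Take $m=1$, so that $K=K_{2/3}$ is the left-handed trefoil. The curve $R_{-1}$ has slope $-\eta$, and by \eqref{three} its branch set is the $(3,5)$ torus knot. Hence $K(-\eta)$ is the Poincar\'e sphere. Of the slopes $\pm1$ on the left-handed trefoil, only $-1$ gives this manifold. So $\eta=1$.
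\end{proof}

\begin{lemma}\label{final}
Let $m\ge2$, and let $\gamma$ be the slope of $R_j$. If $L$ is a Seifert link, then $|j|\le1$. If $|j|\le1$, then $K(\gamma)$ is a small Seifert fibered space.
\end{lemma}

\begin{proof}
Write $R_j=s\,x^kt^{\pm1}x^l$. By \eqref{st},
\[ R_j=u^m\,y\,u^{-m}\,(y^{-1}u)^k\,u^{-m-1}\,y^{\pm1}\,u^{m+1}\,(y^{-1}u)^l ,\]
and no letter $y^{\pm1}$ cancels under cyclic reduction. If $L$ is a Seifert link, this word satisfies (A) or (B), by Corollary \ref{twist}. Condition (B) means $k=l=0$, so $j=0$. Condition (A) means that $t$ has exponent $1$ and $k,l\le0$. Then $k+l=-1$, so $j=\pm1$.

Conversely, if $|j|\le1$, then \eqref{three} shows that a power of $u$ is a nontrivial central element of $\Gamma$. A link whose group has nontrivial center has a Seifert fibered exterior \cite{BM}. So $K(\gamma)$ is a Dehn filling of a Seifert fibered space, namely of a double cover of this exterior. Being irreducible, it is Seifert fibered. By Lemma \ref{slope} we have $1\le|\gamma|\le3$, so $\gamma$ is not short, and $K(\gamma)$ is atoroidal by Lemma \ref{tor}. An irreducible atoroidal closed Seifert fibered space is small.
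\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There are no reducible surgeries, by Theorem \ref{HT}(1). A hyperbolic 2-bridge knot has $q\ge5$. So Corollaries \ref{seif} and \ref{twist} and Lemmas \ref{slope} and \ref{final} show that $K(\gamma)$ is a small Seifert fibered space exactly when, up to mirror image,
\[ K=K_{2/(2m+1)}\quad\text{and}\quad(-1)^m\gamma\in\{1,2,3\}\quad\text{for some }m\ge2 .\]
We have $[2n,\pm2]=2/(4n\mp1)$, and the mirror image of $K_{[2n,\pm2]}$ is $K_{[-2n,\mp2]}$. Hence the small Seifert fibered surgeries are exactly those of slope $\mp1,\mp2,\mp3$ on the hyperbolic knots $K_{[2n,\pm2]}$.

None of these slopes has $|\gamma|\ge4$. By Lemmas \ref{tor} and \ref{short}, the toroidal slopes are therefore as stated in all four cases. A hyperbolic twist knot has at least two toroidal slopes, so the knots in (1) and (2) are not twist knots, and they have no small Seifert fibered surgery. In (3) the toroidal slopes $0,\mp4$ determine the sign in $[2n,\pm2]$, so the small Seifert fibered slopes are just $\mp1,\mp2,\mp3$. The figure eight knot is both $K_{[2,-2]}$ and $K_{[-2,2]}$, which gives the six slopes in (4).
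\end{proof}

\begin{remark}
The relators \eqref{three} also identify two of the three manifolds. For $K=K_{2/(2m+1)}$, the surgeries of slope $2(-1)^m-1$ and $2(-1)^m+1$ are the double branched covers of the $(3,3m+1)$ and $(3,3m+2)$ torus knots, up to orientation. For the figure eight knot this recovers the Brieskorn manifolds $\Sigma(2,3,7)$ and $\Sigma(2,3,8)$ at the slopes $1$ and $3$.
\end{remark}

\end{document}
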